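\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Map}{\mathrm{Map}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\textit{Proof:} }
\newcommand{\eop}{\hfill $\Box$ \medskip}

\begin{document}

\title{\textbf{Weak proper homotopy equivalences:\\ Rational homotopy at infinity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chapman and Siebenmann asked in 1976 whether every weak proper homotopy equivalence is a proper homotopy equivalence. We give a positive answer to the rational form of this question for all locally compact separable ANRs. Nothing is assumed about dimension, tameness, the number of ends or fundamental groups. More precisely, a weak proper homotopy equivalence induces an equivalence on spaces of germs at infinity of maps into any space whose homotopy groups are rational in large degrees.

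We deduce this from a theorem on cohomology at infinity with coefficients in an arbitrary local system of spectra, which also applies at every prime and every chromatic height. The proof plays the local finiteness of the end against a polynomial identity. The integral form of the question is not settled here.
\end{abstract}

\medskip

\textsf{MSC-class:} 55P57; 55P62; 55N25; 57N20.

\tableofcontents

\section{Introduction}

This paper compares two ways of saying that a proper map is an equivalence near infinity. In the first one the required homotopies are chosen separately for each neighborhood of infinity. In the second one they are chosen coherently. Throughout, \textit{ANR} means locally compact, separable, metrizable absolute neighborhood retract. Countable locally finite polyhedra and Hilbert cube manifolds are the main examples.

\begin{center} \textbf{Ends and proper homotopy} \end{center}

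We begin with the classical picture. Two proper maps $f_{0},f_{1} : X \to Y$ are \textit{weakly properly homotopic} if, for each compact $D\subset Y$, there are a compact $C\subset X$ and a homotopy from $f_{0}$ to $f_{1}$ which keeps $X-C$ inside $Y-D$. The homotopy may depend on $D$ and need not be proper. A proper map which is invertible up to this relation is a \textit{weak proper homotopy equivalence}. Chapman and Siebenmann asked in \cite{cs} whether such a map is always a proper homotopy equivalence.

The \textit{end} of $X$ is the pro-space $\eps X=(X-C)_{C}$, where $C$ runs over the compact subsets. A weak proper homotopy equivalence $f$ is an ordinary homotopy equivalence, and $\eps f$ is invertible in the category $\Pro(\Ho\,\Spc)$ of pro-objects of the homotopy category. On the other hand, Edwards and Hastings proved the following.

\begin{thm}\emph{(\cite[\S 6.3]{eh2})}\label{tEH}
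A proper map $f$ between ANRs is a proper homotopy equivalence if and only if $f$ is a homotopy equivalence and $\eps f$ is invertible in the $\infty$-category $\Pro(\Spc)$ of pro-spaces.
\end{thm}

For a space $K$, put
$$\Map(\eps X,K):=\mathrm{colim}_{C}\,\Map(X-C,K).$$
The question of Chapman and Siebenmann thus asks whether a weak proper homotopy equivalence induces an equivalence $\Map(\eps Y,K)\to \Map(\eps X,K)$ for every $K$. The hypothesis gives a bijection on $\pi_{0}$.

\begin{center} \textbf{Rational homotopy at infinity} \end{center}

Call a space $K$ \textit{eventually rational} if there is an integer $m\geq 1$ such that $\pi_{i}(K,x)$ is a $\Q$-vector space for all $i>m$ and all $x\in K$. The groups $\pi_{i}$ with $i\leq m$ and the actions of the fundamental groups are arbitrary. Our main result is the following.

\begin{thm}\emph{(Thm. \ref{tmain})}\label{tA}
Let $f : X \to Y$ be a weak proper homotopy equivalence of ANRs. For every eventually rational space $K$, the map
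$$f^{*} : \Map(\eps Y,K) \longrightarrow \Map(\eps X,K)$$
is an equivalence.
\end{thm}

\begin{cor}\emph{(Cor. \ref{cproper})}
If $Y$ has arbitrarily small open neighborhoods of infinity which are eventually rational, then every weak proper homotopy equivalence of ANRs $X\to Y$ is a proper homotopy equivalence.
\end{cor}

Theorem \ref{tA} cannot be reached by climbing the Postnikov tower of $K$, because the colimit over $C$ does not commute with the limit of that tower. In fact an end may have trivial pro-homotopy groups and still map essentially to a rational space (Remark \ref{rwh}).

\begin{center} \textbf{Twisted cohomology at infinity} \end{center}

Let $u$ be a map from a neighborhood of infinity of $Y$ to a space $K$, and let $E$ be a local system of spectra on $K$. We write $\Gamma(\eps Y;E)$ for the spectrum of germs at infinity of sections of $u^{*}E$. Using $uf$ we define $\Gamma(\eps X;E)$ in the same way.

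\begin{thm}\emph{(Thm. \ref{tstable} and Cor. \ref{cstable})}\label{tB}
Let $f : X\to Y$ be a weak proper homotopy equivalence of ANRs. The cofiber of
$$f^{*} : \Gamma(\eps Y;E)\longrightarrow \Gamma(\eps X;E)$$
is acyclic for integral homology and for all Morava $K$-theories. Moreover, $f^{*}$ is an equivalence in each of the following cases.
\begin{enumerate}
\item $E$ is a local system of possibly unbounded complexes of abelian groups.
\item For some prime $p$ and some $n$, all stalks of $E$ are $E(n)$-local.
\item For all $x\in K$ and all primes $p$, the spectrum $\Sigma^{\infty}_{+}\Omega_{x}K$ is $p$-locally a wedge of finite spectra.
\end{enumerate}
\end{thm}

Here is an outline of the argument. The incoherence of the homotopies is recorded by a sequence of loops $c_{0},c_{1},\dots$ in $\Map(\eps Y,K)$. The map $f^{*}$ is invertible as soon as the long products $(c_{N}-1)\cdots(c_{n}-1)$ kill every section defined on the $(n+1)$-st neighborhood of infinity. Two consecutive neighborhoods differ by finitely many cells. We show that, after multiplication by a section of a free local system, this confines the products to a summand of finite rank. The endomorphisms of that summand satisfy a polynomial identity, which forces long products to vanish. A second use of the finitely many cells removes the auxiliary section.

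Two things separate these results from the integral question. We do not prove that the cofiber in Theorem \ref{tB} vanishes for every $E$. Also, our passage from spectra back to spaces uses a logarithm, and so works only rationally.

\begin{center} \textbf{Organization of the paper} \end{center}

\textsf{Section 2} sets up towers and local systems, and isolates the two consequences of local finiteness that we need. In \textsf{Section 3} we construct the loops $c_{n}$ and give the invertibility criterion. Theorem \ref{tB} is proved in \textsf{Section 4} and Theorem \ref{tA} in \textsf{Section 5}. The polynomial identity is established in \textsf{Appendix A}.

\begin{center} \textbf{Related works} \end{center}

The closest published result is the theorem of Edwards and Hastings \cite{eh1} that a weak proper homotopy equivalence is weakly properly homotopic to a proper homotopy equivalence. It gives no information on the given map beyond its weak class. Its version for towers is our Lemma \ref{lEH}. In finite dimensions, and when the homotopies respect base rays, one can use the Whitehead theorem in pro-homotopy (see \cite{eh2}). The difficulty caused by base rays was studied by Dydak and Geoghegan \cite{dg}. For ends represented by towers of finite complexes, the problem becomes the comparison of shape and strong shape equivalences, for which we refer to \cite{ds} and to the survey \cite{gu}. The neighborhoods of infinity considered here need not be finite dimensional or finitely dominated.

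Several ingredients are borrowed. Hastings and Heller \cite{hh} used commuting homotopies against a bound on dimension in order to split homotopy idempotents. The class $\beta$ of Section 2.3 is a stable version of Berstein's class \cite{be}, and its nilpotence is an instance of the ghost lemma (see \cite{chr}). Our use of cohomology with free coefficients is in the spirit of the depth arguments of \cite{fhjlt}. The last step of Proposition \ref{pkey} is the staircase argument from the theory of polynomial identities \cite{al}. The Young symmetrizers in the appendix are those used by J.~Smith to construct finite spectra (see \cite[App. C]{ra}).

\medskip

\noindent \textbf{Notations and conventions.} We work in the $\infty$-categories $\Spc$ of spaces and $\mathrm{Sp}$ of spectra, so all limits and colimits are homotopy limits and colimits. The sphere spectrum is $\Sph$ and the smash product is $\otimes$. A \textit{local system} on a space $K$ is a functor from $K$ to $\mathrm{Sp}$, or to $\Spc$ when we say so. Its limit is $\Gamma(K;E)$, and $\Gamma(K,K';E)$ is the fiber of $\Gamma(K;E)\to\Gamma(K';E)$. Pullbacks of local systems are often left implicit. For a map $q$ of spaces, $q_{!}$ is the left adjoint of $q^{*}$. A module over a ring spectrum is \textit{finite} if it is built from finitely many cells.

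\section{Review of towers and local systems}

In this section we replace ends by towers and describe the structure carried by germs of sections. Local finiteness enters the vanishing arguments only through the two lemmas of the last subsection.

\subsection{Locally finite towers}

A \textit{tower} is a sequence of spaces $Y=(Y_{0}\leftarrow Y_{1}\leftarrow\cdots)$, regarded as an object of $\Pro(\Spc)$. Passing to a subsequence does not change this object.

\begin{df}
\begin{enumerate}
\item A tower $Y$ is \emph{locally finite} if, for each $n$, the space $Y_{n}$ is obtained from $Y_{n+1}$ by attaching finitely many cells.
\item A morphism of towers in $\Pro(\Spc)$ is a \emph{weak isomorphism} if its image in $\Pro(\Ho\,\Spc)$ is invertible.
\end{enumerate}
\end{df}

A subsequence of a locally finite tower is locally finite.

\begin{lem}\label{lend}
The end of an ANR is equivalent to a locally finite tower. A weak proper homotopy equivalence induces a weak isomorphism of ends.
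\end{lem}

\pf By the ANR theorem of R.~Edwards and the triangulation theorem of Chapman (see \cite{ch}), the product of an ANR with the Hilbert cube is homeomorphic to the product of a countable locally finite simplicial complex $P$ with the Hilbert cube. The ANR is therefore properly homotopy equivalent to $P$. Number the vertices of $P$, and let $P_{n}$ be the subcomplex of simplices containing none of the first $n$ vertices. The $P_{n}$ form a cofinal system of neighborhoods of infinity, and $P_{n}$ has finitely many simplices outside $P_{n+1}$. The second assertion holds because weakly properly homotopic maps induce the same morphism in $\Pro(\Ho\,\Spc)$. \eop

\subsection{Germs of sections}\label{sgerms}

Fix a tower $Y$ and a map $u : Y_{0}\to K$. For a local system $E$ of spectra or of spaces on $K$, put
$$\Gamma(Y;E):=\mathrm{colim}_{N}\,\Gamma(Y_{N};E), \qquad H(E):=\pi_{0}\Gamma(Y;E).$$On local systems of spectra, $H$ is a homological functor and has products $H(E)\otimes H(E')\to H(E\otimes E')$.

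\begin{df}
An element of $H(E)$ \emph{has level $n$} if it lies in the image of $\pi_{0}\Gamma(Y_{n};E)$.
\end{df}

An element of level $n$ also has level $n+1$. Let
$$G:=\pi_{1}(\Map(Y,K),u).$$
An element of $G$ is represented by a self-homotopy of $Y_{N}\to K$ for some $N$. It thus gives an automorphism of the pullback of $E$ to $Y_{N}$, and in this way $G$ acts on $H(E)$. This action commutes with morphisms of local systems on $K$, and $g(x\otimes y)=gx\otimes gy$.

\begin{lem}\label{lfix}
The image of $\pi_{1}\Map(Y,Y_{n})\to G$, with the projection $Y\to Y_{n}$ as base point, fixes every element of level $n$.
\end{lem}

\pf Let $x\in\Gamma(Y_{n};E)$. The rule $v\mapsto v^{*}x$ is a section of the local system $v\mapsto \Gamma(Y;v^{*}E)$ on $\Map(Y,Y_{n})$. Its value at the base point is therefore fixed by the monodromy. \eop

Let $\Omega^{i}K$ denote the local system of spaces $x\mapsto\Omega^{i}_{x}K$. Then $H(\Omega^{i}K)=\pi_{i}(\Map(Y,K),u)$. In particular $H(\Omega K)=G$, on which $G$ acts by conjugation. We put
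$$\Ad:=\Sigma^{\infty}_{+}\Omega K.$$
This is a local system of ring spectra, and monodromy defines a morphism $\Ad\otimes E\to E$ for every local system of spectra $E$. Hence the ring $H(\Ad)$ acts on $H(E)$, and we write this action with a dot. The natural map $G\to H(\Ad)$, $g\mapsto[g]$, is multiplicative and $G$-equivariant, preserves levels, and satisfies $[g]\cdot x=gx$.

\subsection{Two consequences of local finiteness}\label{sfin}

We now assume that $Y$ is locally finite. If $(Y_{n},Y_{n+1})$ has $d$ cells, the functor $\Gamma(Y_{n},Y_{n+1};-)$ is an iterated extension of $d$ shifted stalk functors. It therefore preserves colimits. A class $x\in\pi_{0}\Gamma(Y_{n+1};E)$ extends to $Y_{n}$ if and only if its boundary $\partial x\in\pi_{-1}\Gamma(Y_{n},Y_{n+1};E)$ vanishes.

\begin{lem}\label{lsum}
Let $E=\bigoplus_{i\in I}E_{i}$ be a sum of local systems on $K$, and let $x\in H(E)$ have level $n+1$. There is a projection $P : E\to E$ onto a finite subsum such that $x-Px$ has level $n$.
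\end{lem}

\pf Represent $x$ on $Y_{n+1}$. The class $\partial x$ has only finitely many nonzero components. Let $P$ be the projection onto the corresponding summands. Then $\partial(x-Px)=0$. \eop

Choose a set $K_{0}$ consisting of one point in each component of $K$, and let $\pi : K_{0}\to K$ be the inclusion. We define the \textit{free local system} $U:=\pi_{!}\Sph$. The counit gives a cofiber sequence
\begin{equation}\label{ebeta}
U\longrightarrow \Sph\stackrel{\beta}{\longrightarrow} J
\end{equation}
of local systems on $K$. The stalk of $U$ at $x$ is $\Sigma^{\infty}_{+}$ of the space of paths from $K_{0}$ to $x$, which is nonempty. So the counit is split surjective on each stalk, and $\beta$ is null on each stalk. We also write $\beta$ for the resulting $G$-invariant element of $H(J)$, and $\beta^{j}$ for its $j$-th tensor power.

\begin{lem}\label{lghost}
Suppose that $(Y_{n},Y_{n+1})$ has $d$ cells. If $x\in H(E)$ has level $n+1$, then $\beta^{d}\otimes x$ has level $n$.
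\end{lem}

\pf Write $Y_{n+1}=W_{0}\subset\dots\subset W_{d}=Y_{n}$, attaching one cell at a time. Let $y\in\pi_{*}\Gamma(Y_{n},W_{i-1};E')$ for some $E'$. The functor $\Gamma(W_{i},W_{i-1};-)$ is a shifted stalk functor, so $\beta\otimes y$ restricts to zero on $(W_{i},W_{i-1})$. Hence $\beta\otimes y$ lifts to $\Gamma(Y_{n},W_{i};J\otimes E')$. Applying this $d$ times gives $\partial(\beta^{d}\otimes x)=\beta^{d}\otimes\partial x=0$. \eop

\section{Weak isomorphisms of towers}

This section is formal, and the towers in it need not be locally finite. We reduce to a self-map, express its action on germs through a sequence of loops, and deduce a criterion for this action to be invertible.

\subsection{The loops attached to a weak isomorphism}

\begin{lem}\emph{(Edwards--Hastings, \cite{eh1})}\label{lEH}
Let $f : X\to Y$ be a weak isomorphism of towers. There is an equivalence $g : Y\to X$ in $\Pro(\Spc)$ such that $fg$ is the identity in $\Pro(\Ho\,\Spc)$.
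\end{lem}

\pf After passing to subsequences, we can represent $f$ and its inverse in $\Pro(\Ho\,\Spc)$ by maps $f_{n} : X_{n}\to Y_{n}$ and $g_{n} : Y_{n+1}\to X_{n}$ such that $f_{n}g_{n}$ and $g_{n}f_{n+1}$ are homotopic to the bonding maps. Consider the tower
$$Y_{0}\leftarrow X_{0}\leftarrow Y_{1}\leftarrow X_{1}\leftarrow\cdots.$$
The indexing category is free on a graph. Hence two towers with the same terms and homotopic bonding maps are equivalent, by an equivalence which is the identity on each term. The two alternating subsequences of the tower above are thus equivalent to $X$ and to $Y$. The resulting equivalence $g : Y\to X$ is represented in $\Pro(\Ho\,\Spc)$ by the $g_{n}$. \eop

It is therefore enough to study the self-map $h=fg$.

\begin{prop}\label{ploops}
Let $h : Y\to Y$ be a self-map of a tower which is the identity in $\Pro(\Ho\,\Spc)$, and let $u : Y_{0}\to K$. One can promote $h$ to a self-map over $Y_{0}$, pass to a subsequence starting with $Y_{0}$, and find $c_{0},c_{1},\ldots\in G$, so that the following holds for every local system $E$ of spectra or of spaces on $K$.
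\begin{enumerate}
\item $c_{n}$ fixes every element of $H(E)$ of level $n$.
\item $c_{n}\in H(\Omega K)$ has level $n+2$. In particular, for $m\geq n+2$, it permutes the elements of $H(E)$ of level $m$.
\item If $x\in H(E)$ has level $n$, then $h^{*}x=(c_{n-1}\cdots c_{1}c_{0})^{-1}x$.
\end{enumerate}
\end{prop}

\pf Let $p_{n}\in\Map(Y,Y_{n})$ be the projection and put $h_{n}=p_{n}h$. By hypothesis there is a path $\gamma_{n}$ from $h_{n}$ to $p_{n}$. We use $\gamma_{0}$ to regard $h$ as a map over $Y_{0}$. We keep the name $\gamma_{m}$ for the image of this path in $\Map(Y,Y_{n})$ when $n\leq m$, and we compose paths as morphisms. Thus $\gamma_{m}\gamma_{n}^{-1}$ is a loop at $p_{n}$.

Put $n_{0}=0$ and $n_{1}=1$. Choose $n_{i+2}>n_{i+1}$ inductively so that the loop $\gamma_{n_{i+1}}\gamma_{n_{i}}^{-1}$ comes from a loop in $\Map(Y_{n_{i+2}},Y_{n_{i}})$ based at the bonding map. Pass to the subsequence $(n_{i})$, and let $c_{n}$ be the image of $\gamma_{n+1}\gamma_{n}^{-1}$ in $G$. Property (2) holds by construction, and (1) follows from Lemma \ref{lfix}.

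Let $x\in\Gamma(Y_{n};E)$. By definition $h^{*}x$ is the transport of $h_{n}^{*}x$ along $\gamma_{0}$. Also, $h_{n}^{*}x$ is the transport of $p_{n}^{*}x$ along $\gamma_{n}^{-1}$. Hence $h^{*}x=\gamma_{0}\gamma_{n}^{-1}x$, which is (3). \eop

\subsection{A criterion for invertibility}\label{scrit}

We keep the notations of Proposition \ref{ploops}.

\begin{lem}\label{lcrit}
Let $E$ be a local system of spectra or of spaces. Suppose that, for every $n$ and every $x\in H(E)$ of level $n+1$, the sequence $(c_{N}\cdots c_{n}x)_{N\geq n}$ is eventually constant. Then $h^{*} : H(E)\to H(E)$ is bijective.
\end{lem}

\pf Any two elements have a common level, so $h^{*}$ is injective by Proposition \ref{ploops} (3). Let $y$ have level $n+1$. Then $c_{n-1}\cdots c_{0}y$ also has level $n+1$, so $c_{N}\cdots c_{0}y$ has a constant value $z$ for large $N$. Choose $N$ so large that, in addition, $z$ has level $N+1$. Then $h^{*}z=(c_{N}\cdots c_{0})^{-1}z=y$. \eop

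These sequences are controlled by universal elements. For $N\geq n$, put
$$w_{n,N}:=(c_{N}\cdots c_{n+1})\,c_{n}\,(c_{N}\cdots c_{n+1})^{-1}\in G,$$
so that $w_{n,n}=c_{n}$. An element $x$ of level $n+1$ is fixed by all $c_{j}$ with $j>n$, and therefore
\begin{equation}\label{ew}
c_{N}\cdots c_{n}x=w_{n,N}\,x.
\end{equation}
For $N>n$, put
$$e_{n,N}:=[w_{n,N}]-[w_{n,N-1}]\in H(\Ad).$$
For a local system of spectra $E$, let $b_{j}$ be the operator $c_{j}-1$ on $H(E)$.

\begin{lem}\label{ltel}
Let $E$ be a local system of spectra, let $x\in H(E)$ have level $n+1$, and let $N>n$. Then
$$c_{N}\cdots c_{n}x-c_{N-1}\cdots c_{n}x\;=\;b_{N}\cdots b_{n}x\;=\;e_{n,N}\cdot x,$$
and this element has level $N+2$. Moreover, $e_{n,N}=b_{N}\cdots b_{n+1}[c_{n}]$ in $H(\Ad)$.
\end{lem}

\pf Put $x_{n-1}=x$ and $x_{j}=c_{j}\cdots c_{n}x$ for $j\geq n$. Each $x_{j}$ has level $j+2$. We have $x_{n}-x_{n-1}=b_{n}x$. For $j>n$ we have $b_{j}x_{j-2}=0$, and so
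$$x_{j}-x_{j-1}=b_{j}x_{j-1}=b_{j}(x_{j-1}-x_{j-2}).$$
Hence $x_{j}-x_{j-1}=b_{j}\cdots b_{n}x$ for all $j\geq n$, which gives the first equality. The second follows from (\ref{ew}). Finally, apply the same computation, with $n+1$ in place of $n$, to the element $[c_{n}]$ of level $n+2$. Since $G$ acts on it by conjugation, this gives the last assertion. \eop

\begin{rmk}\emph{For general towers a weak isomorphism need not preserve twisted cohomology. The following example uses infinite symmetric groups, as in \cite{he}. Let $\Sigma(S)$ be the group of finitely supported permutations of a set $S$. Put $X_{n}=B\Sigma(\mathbb{N}_{\geq n})$ and $Y_{n}=B\Sigma(\{*\}\sqcup\mathbb{N}_{\geq n})$. The inclusion $X\to Y$ is a weak isomorphism, whose inverse $Y_{n+1}\to X_{n}$ is conjugation by the transposition of $*$ and $n$. In the permutation representation $\Q[\{*\}\sqcup\mathbb{N}]$, the vector $*$ is a section over $X$ which does not come from $Y$.}
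\end{rmk}

\section{Twisted cohomology at infinity}

In this section we verify the criterion of Lemma \ref{lcrit} for locally finite towers and suitable coefficients. We first obtain the required vanishing after multiplication by a section of a free local system, and then remove that section. Until the last subsection, $Y$ is a locally finite tower and $h$, $u$, $c_{n}$ are as in Proposition \ref{ploops}.

\subsection{Admissible coefficients}

\begin{df}\label{dadm}
A ring spectrum $k$ is \emph{admissible} for $K$ if the following two conditions hold.
\begin{enumerate}
\item There are a prime $p$ and a $p$-local $E_{\infty}$-ring $\Lambda$ such that $k$ is an $E_{1}$-algebra over $\Lambda$ and is finite as a $\Lambda$-module.
\item For each $x\in K$, the $k$-module $k\otimes\Sigma^{\infty}_{+}\Omega_{x}K$ is a sum of finite $k$-modules.
\end{enumerate}
\end{df}

If $\pi_{*}k$ is a graded field, every $k$-module is a sum of shifts of $k$, and condition (2) is automatic. Thus $H\Q$ and $H\F_{p}$ are admissible for every $K$, with $\Lambda=k$.

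The same is true of the $2$-periodic Morava $K$-theory $k=E_{n}/(p,u_{1},\dots,u_{n-1})$. Here $\Lambda$ is Morava $E$-theory $E_{n}$, which is an $E_{\infty}$-ring by \cite{gh}, and $k$ is an $E_{1}$-algebra over it by \cite{an}. This spectrum $k$ has the same acyclics as $K(n)$.

From now on $k$ is admissible for $K$. For $e\in H(\Ad)$, we write $\bar e$ for its image in $H(k\otimes\Ad)$ under the unit of $k$.

\subsection{The vanishing theorem}

\begin{prop}\label{pkey}
Let $Z$ be a local system of spectra on $K$, and let $\zeta\in H(Z\otimes U)$ have level $n+1$. Then there is an $N>n$ such that
$$\zeta\otimes\bar e_{n,N}=0 \quad\text{in } H(Z\otimes U\otimes k\otimes\Ad).$$
\end{prop}

\pf Put $M=k\otimes\Ad$, a local system of $k$-modules. For $j>n$, put $x_{j}=\zeta\otimes\bar e_{n,j}\in H(Z\otimes U\otimes M)$.

\begin{center} \textit{The $x_{j}$ lie in a summand of finite rank} \end{center}

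By admissibility, $\pi^{*}M=\bigoplus_{i}A_{i}$, where each $A_{i}$ is a finite $k$-module placed at one point of $K_{0}$. The projection formula gives a decomposition of local systems on $K$
$$Z\otimes U\otimes M\;\simeq\; Z\otimes\pi_{!}\pi^{*}M\;\simeq\;\bigoplus_{i}Z\otimes\pi_{!}A_{i}.$$
The element $x=\zeta\otimes\overline{[c_{n}]}$ has level $n+2$. By Lemma \ref{lsum} there is a finite subsum $A\subset\pi^{*}M$ such that, if $P$ denotes the projection onto $Z\otimes\pi_{!}A$, the element $x-Px$ has level $n+1$. Hence $b_{n+1}x=b_{n+1}Px$.

The element $\zeta$ is fixed by $c_{j}$ for all $j>n$, so Lemma \ref{ltel} gives $x_{j}=b_{j}\cdots b_{n+1}x$. Being a morphism of local systems on $K$, the projection $P$ commutes with $G$. We conclude that
\begin{equation}\label{eP}
Px_{j}=x_{j}\qquad\text{for all } j>n.
\end{equation}

\begin{center} \textit{A ring of operators on the last factor} \end{center}

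Put $F_{N}=Y_{N}\times_{K}K_{0}$, with projection $q : F_{N}\to Y_{N}$. The local system $q^{*}M$ on $F_{N}$ is the pullback of $\pi^{*}M$ from $K_{0}$. Let $R_{N}$ be the ring of homotopy classes of $k$-linear endomorphisms of $q^{*}M$, and let $R=\mathrm{colim}_{N}R_{N}$. On $Y_{N}$, base change and the projection formula give $U\otimes M\simeq q_{!}q^{*}M$. So $R$ acts on $H(Z\otimes U\otimes M)$, an endomorphism $\phi$ acting through $1_{Z}\otimes q_{!}\phi$.

We use two kinds of elements of $R$. First, the projection of $\pi^{*}M$ onto $A$ pulls back to an idempotent of $R$. It acts as $P$, and we call it $P$ again. Second, $c_{j}$ defines a $k$-linear automorphism of $M$ over $Y_{j+2}$. Let $B_{j}\in R$ be the pullback under $q$ of this automorphism minus the identity. By naturality of the projection formula, $B_{j}$ acts on the factor $M$ alone:
$$B_{j}(\zeta\otimes v)=\zeta\otimes b_{j}v\qquad\text{for } v\in H(M).$$
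Note that $B_{j}$ need not commute with $P$.

By Lemma \ref{ltel} we have $b_{i+1}\bar e_{n,i}=\bar e_{n,i+1}$. Also $\bar e_{n,i}$ has level $i+2$, so it is killed by $b_{j}$ for $j\geq i+2$. Put $T_{j}=PB_{j}P$. Using (\ref{eP}) we obtain, for all $i>n$,
\begin{equation}\label{estair}
T_{i+1}x_{i}=x_{i+1},\qquad\qquad T_{j}x_{i}=0\quad\text{for } j\geq i+2.
\end{equation}

\begin{center} \textit{The staircase argument} \end{center}

For $a\in K_{0}$, let $F_{N}^{a}$ be the part of $F_{N}$ over $a$, and let $A_{a}$ be the stalk of $A$ at $a$. Then
$$PR_{N}P\;\simeq\;\prod_{a\in K_{0}}\pi_{0}\Map\big(F_{N}^{a},\Omega^{\infty}\End_{k}(A_{a})\big).$$
Each $\End_{k}(A_{a})$ is an $E_{1}$-algebra over $\Lambda$ which is finite as a $\Lambda$-module, and all but finitely many of them are zero. The number of their cells is thus bounded independently of $a$ and $N$. By Proposition \ref{pPI}, the ring $PRP$ satisfies an identity
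$$\sum_{\sigma\in\Sigma_{s}}m_{\sigma}\,y_{\sigma(s)}\cdots y_{\sigma(1)}=0,\qquad m_{\sigma}\in\Z,\quad m_{\mathrm{id}}=1.$$
Substitute $y_{i}=T_{n+1+i}$ and apply the result to $x_{n+1}$. By (\ref{estair}), the term $\sigma=\mathrm{id}$ gives $x_{n+1+s}$. If $\sigma\neq\mathrm{id}$, let $i$ be minimal with $\sigma(i)\neq i$, so that $\sigma(i)>i$. The first $i-1$ operators take $x_{n+1}$ to $x_{n+i}$. The next one is $T_{j}$ with $j=n+1+\sigma(i)\geq n+i+2$, and it kills $x_{n+i}$. Therefore $x_{n+1+s}=0$. \eop

\begin{thm}\label{tvan}
Let $E$ be any local system of spectra on $K$. For every $n$ there is an $N>n$ such that $b_{N}\cdots b_{n}x=0$ for all $x\in H(k\otimes E)$ of level $n+1$. Consequently the sequence $(c_{N}\cdots c_{n}x)_{N}$ is eventually constant for each such $x$, and $h^{*}$ is bijective on $H(k\otimes E)$.
\end{thm}

\pf Let $d$ be the number of cells of $(Y_{n+1},Y_{n+2})$. We will construct integers
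$$n=n_{0}<N_{0}<n_{1}<N_{1}<\dots<n_{d}<N_{d}$$
such that the elements $\tau_{i}=\bar e_{n_{0},N_{0}}\otimes\dots\otimes\bar e_{n_{i},N_{i}}$ satisfy
\begin{equation}\label{eind}
\beta^{d-i}\otimes\tau_{i}=0.
\end{equation}

Take $N_{0}=n+1$. By Lemma \ref{lghost}, the element $\beta^{d}\otimes[c_{n}]$ has level $n+1$, so it is killed by $b_{n+1}$. As $\beta$ is $G$-invariant, this says that $\beta^{d}\otimes e_{n,n+1}=0$, which gives (\ref{eind}) for $i=0$.

Suppose that (\ref{eind}) holds for some $i<d$. Put $Z=J^{\otimes(d-i-1)}\otimes(k\otimes\Ad)^{\otimes(i+1)}$ and $z=\beta^{d-i-1}\otimes\tau_{i}\in H(Z)$. Then $z\otimes\beta=0$. By the cofiber sequence (\ref{ebeta}), $z$ is the image of some $\zeta\in H(Z\otimes U)$. Choose $n_{i+1}>N_{i}$ such that $\zeta$ has level $n_{i+1}+1$. Proposition \ref{pkey} provides $N_{i+1}>n_{i+1}$ with $\zeta\otimes\bar e_{n_{i+1},N_{i+1}}=0$. Applying the counit $U\to\Sph$ gives (\ref{eind}) for $i+1$.

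At the end of the induction we have $\tau_{d}=0$. Put $N=N_{d}$, and let $x\in H(k\otimes E)$ have level $n+1$. In the expression $b_{N}\cdots b_{n}x$, the block $b_{N_{i}}\cdots b_{n_{i}}$ is applied to an element of level $n_{i}+1$. By Lemma \ref{ltel} it may be replaced by the action of $e_{n_{i},N_{i}}\in H(\Ad)$. Each remaining factor $b_{j}$ is the action of $[c_{j}]-1\in H(\Ad)$. Thus $b_{N}\cdots b_{n}x$ is the image of a product
$$e_{n_{0},N_{0}}\otimes\dots\otimes e_{n_{d},N_{d}}\otimes y\otimes x,\qquad y\in H(\Ad^{\otimes t}),$$
under the morphism $\Ad^{\otimes(d+1)}\otimes\Ad^{\otimes t}\otimes k\otimes E\to k\otimes E$ which lets the factors $\Ad$ act on $E$ in the appropriate order. This morphism factors through $(k\otimes\Ad)^{\otimes(d+1)}\otimes\Ad^{\otimes t}\otimes k\otimes E$: insert $d+1$ units of $k$, and then multiply all copies of $k$ together. The image of our product there is $\tau_{d}\otimes y\otimes x=0$. Hence $b_{N}\cdots b_{n}x=0$.

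The same vanishing then holds for every larger $N$. The last assertions follow from Lemmas \ref{ltel} and \ref{lcrit}. \eop

\subsection{The cofiber of a weak isomorphism}

Let $f : X\to Y$ be a weak isomorphism of towers, with $Y$ locally finite. Any map $u : Y\to K$ is defined on some term of the tower. After discarding the previous terms, we may assume that it is defined on $Y_{0}$. For a local system of spectra $E$ on $K$, let $C(E)$ be the cofiber of $f^{*} : \Gamma(Y;E)\to\Gamma(X;E)$.

\begin{thm}\label{tstable}
For every spectrum $W$ one has $C(W\otimes E)\simeq W\otimes C(E)$. If $k$ is admissible for $K$, then $k\otimes C(E)\simeq 0$.
\end{thm}

\pf Let $h=fg$ be as in Lemma \ref{lEH}, regarded as a self-map over $Y_{0}$ as in Proposition \ref{ploops}. Since $g$ is an equivalence, $C(E)$ is the cofiber of the endomorphism $h^{*}$ of $\Gamma(Y;E)$. This is an endomorphism under $\Gamma(Y_{0};E)$, naturally in $E$. So $C(E)$ is also the cofiber of a natural endomorphism of
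$$\mathrm{cofib}\big(\Gamma(Y_{0};E)\to\Gamma(Y;E)\big)\;\simeq\;\mathrm{colim}_{N}\,\Sigma\,\Gamma(Y_{0},Y_{N};E).$$
Each pair $(Y_{0},Y_{N})$ has finitely many cells, so this functor of $E$ preserves colimits. Hence $C$ preserves colimits, which proves the first assertion. Theorem \ref{tvan}, applied to all shifts of $E$, shows that $C(k\otimes E)\simeq 0$. \eop

\begin{cor}\label{cstable}
The spectrum $C(E)$ is acyclic for $H\Z$ and for every Morava $K$-theory. It vanishes in each of the three cases listed in Theorem \ref{tB}.
\end{cor}

\pf The ring spectra $H\Q$, $H\F_{p}$ and the $2$-periodic Morava $K$-theories are admissible. A spectrum which is acyclic for $H\Q$ and for all $H\F_{p}$ is acyclic for $H\Z$. This proves the first assertion.

In case (1), $E$ is a retract of $H\Z\otimes E$, so $C(E)$ is a retract of $H\Z\otimes C(E)\simeq 0$. In case (2), recall that the $E(n)$-localization $L_{n}$ is smashing, and that its acyclics are the spectra acyclic for $K(0),\dots,K(n)$ (see \cite[Ch. 7 and 8]{ra}). Hence $C(E)\simeq C(L_{n}\Sph\otimes E)\simeq L_{n}C(E)\simeq 0$. In case (3), $k=\Lambda=\Sph_{(p)}$ is admissible for each $p$, so all $p$-localizations of $C(E)$ vanish. \eop

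Together with Lemma \ref{lend}, this proves Theorem \ref{tB}.

\section{Rational homotopy at infinity}

We now return from spectra to spaces. We show that loops in a space of maps to a rational target are detected by rational chains, and then deduce the main theorem. In this section $K$ is called \textit{rational} if $\pi_{i}(K,x)$ is a $\Q$-vector space for all $i\geq 2$ and all $x$. No condition is put on $\pi_{0}$ or $\pi_{1}$.

\subsection{A fiberwise logarithm}

\begin{lem}\label{llog}
Let $K$ be rational, let $Y$ be any tower, and let $u : Y_{0}\to K$. The map $G\to H(H\Q\otimes\Ad)$, $g\mapsto\overline{[g]}$, is injective.
\end{lem}

\pf Let $\Omega_{0}K\subset\Omega K$ be the local system of identity components, and let $D=H\Q\otimes\Sigma^{\infty}\Omega_{0}K$ be its reduced rational chains. We first show that the Hurewicz map $\Omega_{0}K\to\Omega^{\infty}D$ has a retraction as a morphism of local systems of pointed spaces.

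Let $\Delta_{m} : D\to D^{\otimes m}$ be the iterated reduced diagonal. Let $\mu_{m} : D^{\otimes m}\to D$ be the iterated product, where $D$ is viewed as the augmentation ideal of $H\Q\otimes\Sigma^{\infty}_{+}\Omega_{0}K$. The stalks of $D^{\otimes m}$ have no homology in degrees less than $m$, so the sum of the $D^{\otimes m}$ is also their product. We can therefore define a morphism of local systems
$$\ell : D\xrightarrow{\;(\Delta_{m})\;}\prod_{m\geq 1}D^{\otimes m}\simeq\bigoplus_{m\geq 1}D^{\otimes m}\xrightarrow{\;\sum(-1)^{m-1}\mu_{m}/m\;}D.$$
The rational homology of a stalk of $\Omega_{0}K$ is a connected cocommutative Hopf algebra, and $\ell$ induces on it the convolution logarithm of the identity. This is an idempotent whose image is the space of primitives \cite{pa}. By the Milnor--Moore theorem \cite{mm}, the Hurewicz map identifies the rational homotopy groups of the stalk with these primitives. Let $L$ be the mapping telescope of $\ell$. As $K$ is rational, the composite
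$$\Omega_{0}K\longrightarrow\Omega^{\infty}D\longrightarrow\Omega^{\infty}L$$
is an equivalence on each stalk, and so is an equivalence. This gives the retraction.

The map of the lemma is multiplicative, so it remains to show that $\overline{[g]}=1$ implies $g=1$. Choose $N$ such that $g$ is defined on $Y_{N}$ and the equality holds there. Evaluating at $y\in Y_{N}$ gives an equality in the group ring $\Q[\pi_{1}(K,u(y))]$. Hence $g$ is a section of $\Omega_{0}K$. The local system $D$ is a direct summand of $H\Q\otimes\Ad$, and the Hurewicz image of $g$ in it is $\overline{[g]}-1=0$. Applying the retraction gives $g=1$. \eop

\subsection{Mapping spaces}

\begin{thm}\label{tmain}
Let $f : X\to Y$ be a weak isomorphism of towers, with $Y$ locally finite. For every eventually rational space $K$, the map $f^{*} : \Map(Y,K)\to\Map(X,K)$ is an equivalence.
\end{thm}

\pf Say that $K$ is \textit{$f$-local} if the conclusion holds for $K$. Filtered colimits of spaces commute with pullbacks, so a pullback of $f$-local spaces is $f$-local.

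\textsf{Step 1:} Suppose that $K$ is rational. By Lemma \ref{lEH} we may replace $f$ by a self-map $h$ of $Y$ which is the identity in $\Pro(\Ho\,\Spc)$. Then $h^{*}$ is the identity on $\pi_{0}\Map(Y,K)$. Fix a base point $u$, which we may assume defined on $Y_{0}$, and apply Proposition \ref{ploops}. We must show that $h^{*}$ is bijective on $H(\Omega^{i}K)$ for all $i\geq 1$.

Fix $n$. Apply Theorem \ref{tvan} with $k=H\Q$ and $E=\Ad$ to the element $\overline{[c_{n}]}$, which has level $n+2$. It shows that the sequence $\overline{[w_{n,N}]}$ is eventually constant in $N$. By Lemma \ref{llog}, the sequence $w_{n,N}$ is eventually constant in $G$. By (\ref{ew}), the hypothesis of Lemma \ref{lcrit} then holds for every local system on $K$, and in particular for $\Omega^{i}K$. So $K$ is $f$-local.

\textsf{Step 2:} We show by induction on $i\geq 1$ that the Postnikov truncation $\tau_{\leq i}K$ is $f$-local for every space $K$. The space $B=\tau_{\leq 1}K$ is rational in our sense, so it is covered by Step 1. For $i\geq 2$, let $E_{i}$ be the local system $x\mapsto\Sigma^{i+1}H\pi_{i}(K,x)$ on $B$, and let $B_{i}\to B$ be the total space of $\Omega^{\infty}E_{i}$. The fiber of $\Map(Y,B_{i})\to\Map(Y,B)$ over a point $u$ is $\Omega^{\infty}\Gamma(Y;u^{*}E_{i})$, and similarly for $X$. By Corollary \ref{cstable}, $f^{*}$ is an equivalence on these fibers. Hence $B_{i}$ is $f$-local. The $k$-invariant gives an equivalence $\tau_{\leq i}K\simeq\tau_{\leq i-1}K\times_{B_{i}}B$, which completes the induction.

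\textsf{Step 3:} Suppose that the homotopy groups of $K$ are rational in degrees greater than $m$. Let $K\to K'$ be the fiberwise rationalization of $K\to\tau_{\leq 1}K$ (see \cite{bk}). It is bijective on $\pi_{0}$ and $\pi_{1}$, and it tensors the higher homotopy groups with $\Q$. It therefore induces an equivalence from each fiber of $K\to\tau_{\leq m}K$ to the corresponding fiber of $K'\to\tau_{\leq m}K'$. Thus
$$K\simeq\tau_{\leq m}K\times_{\tau_{\leq m}K'}K',$$
and $K$ is $f$-local by the first two steps. \eop

Together with Lemma \ref{lend}, this proves Theorem \ref{tA}.

\begin{cor}\label{cproper}
Let $f : X\to Y$ be a weak proper homotopy equivalence of ANRs. If $Y$ has arbitrarily small open neighborhoods of infinity which are eventually rational, then $f$ is a proper homotopy equivalence.
\end{cor}

\pf The pro-space $\eps Y$ is equivalent to a tower of eventually rational spaces. By Lemma \ref{lEH}, so is $\eps X$. Passing to the limit in Theorem \ref{tmain}, we find that $\Map(\eps Y,T)\to\Map(\eps X,T)$ is an equivalence for $T=\eps X$ and for $T=\eps Y$. Hence $\eps f$ is invertible in $\Pro(\Spc)$, and Theorem \ref{tEH} applies. \eop

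\begin{rmk}\label{rwh}\emph{Truncated targets do not detect everything that rational targets do. Let $Y_{0}=S^{3}\vee S^{3}$. If $Y_{n}$ is a wedge of two spheres of the same odd dimension, with inclusions $x$ and $y$, let $Y_{n+1}\to Y_{n}$ be the map from a wedge of two spheres given by the Whitehead products $[x,[x,y]]$ and $[y,[x,y]]$. The connectivity of $Y_{n}$ tends to infinity, so $\Map(Y,K)\simeq K$ for every truncated $K$. However, two linearly independent elements of a free Lie algebra generate a free subalgebra of rank two. All bonding maps are therefore injective on rational homotopy, and $Y\to(Y_{0})_{\Q}$ is essential. The tower $Y$ is the end of its mapping telescope, which can be taken to be a locally finite polyhedron.}
\end{rmk}

\appendix

\section{Polynomial identities}

This appendix proves the identity used in Proposition \ref{pkey}. It plays the role of the Amitsur--Levitzki theorem for algebras which are finite over a commutative ring spectrum.

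\subsection{Young symmetrizers and finite modules}

Let $\lambda$ be a partition of $s$ and let $c_{\lambda}\in\Z[\Sigma_{s}]$ be its Young symmetrizer. We use three standard facts.
\begin{itemize}
\item The coefficient of the identity in $c_{\lambda}$ is $1$.
\item One has $c_{\lambda}^{2}=h_{\lambda}c_{\lambda}$, where $h_{\lambda}$ is the product of the hook lengths of $\lambda$.
\item If $\lambda_{r+1}\geq r+1$, then $c_{\lambda}$ acts as zero on the $s$-th tensor power of every rational super vector space whose even and odd dimensions are at most $r$ (see \cite{br}).
\end{itemize}

\begin{lem}\label{lyoung}
Let $p$ be a prime and $r\geq 0$. There is a partition $\lambda$ of some integer $s\geq 1$ with the following property. For every $p$-local $E_{\infty}$-ring $\Lambda$ and every $\Lambda$-module $V$ with at most $r$ cells, $c_{\lambda}$ acts as a null map on $V^{\otimes_{\Lambda}s}$.
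\end{lem}

\pf Put $m=2r+1$ and $\lambda_{i}=(p-1)(m+1-i)$ for $1\leq i\leq m$. Then $\lambda_{r+1}\geq r+1$. The hook lengths in the first column form the set $S=\{p-1,2p-1,\dots,mp-1\}$. Every hook length has the form $a-b$, with $a\in S$, $0\leq b<a$ and $b\notin S$. Such a number $b$ is not congruent to $-1$ modulo $p$. Hence $h_{\lambda}$ is prime to $p$.

Filter $V$ by its cells. Then $V^{\otimes_{\Lambda}s}$ has a finite $\Sigma_{s}$-equivariant filtration with associated graded $(\mathrm{gr}\,V)^{\otimes_{\Lambda}s}$, and $\mathrm{gr}\,V$ is a sum of at most $r$ shifts of $\Lambda$. In the homotopy category, $\Sigma_{s}$ acts on $(\mathrm{gr}\,V)^{\otimes_{\Lambda}s}$ by the same signed permutation matrices as on the tensor power of the corresponding super vector space. So $c_{\lambda}$ is null on each graded piece, and is therefore nilpotent on $V^{\otimes_{\Lambda}s}$. Since $c_{\lambda}^{2}=h_{\lambda}c_{\lambda}$ and $h_{\lambda}$ is invertible, $c_{\lambda}$ is null. \eop

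\begin{prop}\label{pPI}
Let $\Lambda$ be a $p$-local $E_{\infty}$-ring and $r\geq 0$. There are $s\geq 1$ and integers $(m_{\sigma})_{\sigma\in\Sigma_{s}}$, with $m_{\mathrm{id}}=1$, having the following property. For every $E_{1}$-algebra $V$ over $\Lambda$ which has at most $r$ cells as a module, and for every space $F$, the ring $\pi_{0}\Map(F,\Omega^{\infty}V)$ satisfies the identity
$$\sum_{\sigma\in\Sigma_{s}}m_{\sigma}\,y_{\sigma(s)}\cdots y_{\sigma(1)}=0.$$
\end{prop}

\pf Take $\lambda$ and $s$ from Lemma \ref{lyoung}. Given $y_{1},\dots,y_{s}$, form the cup product $y_{s}\otimes\dots\otimes y_{1}\in\pi_{0}\Map(F,\Omega^{\infty}V^{\otimes_{\Lambda}s})$. The diagonal of $F$ is cocommutative and the $y_{i}$ have degree zero. Hence a permutation of the factors of $V^{\otimes_{\Lambda}s}$ just permutes the $y_{i}$, without signs. Now apply the null map $c_{\lambda}$, followed by the multiplication $V^{\otimes_{\Lambda}s}\to V$. This gives an identity of the required form, whose coefficients are those of $c_{\lambda}$ up to a relabeling of $\Sigma_{s}$ which fixes the identity. \eop

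\end{document}
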